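\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defin}[lemma]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hm}{\mathrm{hm}}
\newcommand{\W}{\mathsf W}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Kenyon's identities without boundary conditions]{Kenyon's identities without boundary conditions and\\ compactified free field in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dimer model, compactified free field, Bergman kernel}

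\begin{abstract}
Scaling limits of dimer height correlations are determinants built from a Dirac kernel. Basok proved that on a compact bordered Riemann surface these determinants are correlations of a possibly twisted compactified free field, provided that the second and third of them have Dirichlet boundary conditions. For determinants that are correlations of a random field, we remove both the boundary conditions and the finiteness of the connectivity. In any planar domain with a Green's function, such a field is a Gaussian free field plus an independent harmonic part, and the heights of the holes are conditionally discrete Gaussian. It is a compactified free field if and only if the fluctuations of the harmonic part have finite energy. In a finitely connected domain this is equivalent to a sharp growth condition on the diagonal values of the kernel. We also prove a version for signed measures on surfaces of finite genus.
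\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kenyon's analysis of domino tilings~\cite{Ken00,Ken01} starts from a determinantal formula for height correlations. Suppose that the inverse Kasteleyn matrix, in a suitable gauge, converges to a Dirac kernel $f^{[\pm,\pm]}$ in a domain $\Omega$. The correlations of the gradient of the centered height function then converge to
\begin{equation}\label{eq:U}
U_m(z_1,\dots,z_m)=\sum_{s\in\{\pm\}^m}\det\bigl[1_{i\ne j}f^{[s_i,s_j]}(z_i,z_j)\bigr]\prod_{j=1}^m dz_j^{[s_j]},
\end{equation}
where $z^{[+]}=z$ and $z^{[-]}=\bar z$. For Temperleyan domains the kernel can be computed, also in the presence of holes~\cite{Nic}. In general it is obtained by compactness~\cite{CLR}, and little is known about it near $\partial\Omega$. One therefore asks how much of the limiting field is dictated by the form of~\eqref{eq:U} alone.

Chelkak, Laslier and Russkikh~\cite[Lemma~7.3]{CLR} showed that in a simply connected domain Dirichlet boundary conditions for $U_2$ and $U_3$ force the Gaussian free field. Chelkak and Deiman~\cite{CD} treated doubly connected domains, where a discrete Gaussian component appears, in agreement with the prediction in~\cite[Lecture~24]{Gor}. The most general result of this kind that we know is due to Basok~\cite[Theorems~A and~B]{Bas}. On a compact bordered Riemann surface, if $U_2$ and $U_3$ have Dirichlet boundary conditions, then the $U_m$ are the centered correlations of a compactified free field whose weights may be twisted by signs. As noted there, in the plane the twist disappears when the $U_m$ are moments of a probability measure, which is the usual situation for dimers.

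These arguments reflect $U_2$ and $U_3$ to the Schottky double. They need the boundary conditions in order to reflect, and they need the double to be compact. We show that for a random field both requirements can be dropped. The discrete Gaussian weights follow from the identities in the bulk. The integrality of the boundary heights, and the boundary conditions themselves, follow from a bound on the growth of the field.

\subsection{Main result: planar domains}

Let $\Omega\subset\CC$ be a domain with non-polar complement. We assume nothing about the regularity of $\partial\Omega$ or the number of its components. A \emph{Dirac kernel} is a collection $f^{[\pm,\pm]}$ such that
\begin{itemize}
\item $f^{[+,+]}(z,w)-\frac1{2\pi i(z-w)}$ is holomorphic on $\Omega\times\Omega$;
\item $f^{[+,-]}(z,w)$ is holomorphic in $z$ and anti-holomorphic in $w$;
\item $f^{[-,-]}=\overline{f^{[+,+]}}$ and $f^{[-,+]}=\overline{f^{[+,-]}}$.
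\end{itemize}
Multiplicative monodromies can be removed by a gauge, because holomorphic line bundles on an open Riemann surface are trivial~\cite[\S30]{For}. We call the kernel \emph{positive} if the $U_m$ are the correlations of a real random field $dh$; see Section~\ref{sec:harm} for the precise meaning.

Let $g(z,w)=-\log|z-w|+O(1)$ be the Green's function of $\Omega$, and let $\phi$ be the Gaussian free field with covariance $g/(2\pi^2)$. Denote by $K(z)$ the Bergman kernel of $\Omega$ on the diagonal, and put
\begin{equation}\label{eq:delta}
\delta(z)=\pi^{-1}K(z)-4\,|f^{[+,-]}(z,z)|^2 .
\end{equation}
The energy of a real 1-form $\eta$ is $\|\eta\|^2=\int\eta\wedge\ast\eta$. For a simple loop $\gamma\subset\Omega$ let $\hm_\gamma$ be the harmonic measure of the part of $\partial\Omega$ enclosed by $\gamma$. The differentials $d\hm_\gamma$ generate a countable group $\Lambda$.

\begin{defin}\label{def:cff}
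A \emph{compactified free field} is $dh=d\phi+u$, where $u\in\Lambda$ is independent of $\phi$ and
\[
\PP[u]\propto\exp\bigl(-\tfrac\pi2\|u\|^2+\ell(u)\bigr)
\]
for an additive function $\ell:\Lambda\to\RR$ that makes these weights summable.
\end{defin}

In a finitely connected domain $\ell(u)=-\pi\langle\psi_0,u\rangle$ for some $\psi_0$ in the real span of $\Lambda$. After centering we get the field with shift $\psi_0$ of~\cite{Bas}.

Let $(Z_t)_{t<\tau}$ be Brownian motion up to its exit from $\Omega$. A real harmonic differential $\eta$ \emph{has boundary values} if $\int_{Z[0,t]}\eta$ converges almost surely as $t\uparrow\tau$. It has \emph{integer boundary values} if $\eta=dY$ for a map $Y:\Omega\to\RR/\ZZ$ such that $Y(Z_t)\to0$ almost surely.

\begin{thma}\label{thm:A}
Let $f^{[\pm,\pm]}$ be a positive Dirac kernel in $\Omega$. Then the $U_m$ are the correlations of $d\phi+\psi$, where $\psi$ is a centered random harmonic differential, independent of $\phi$, with $\EE|\psi(z)|^2=\delta(z)$. Let $\psi'$ be an independent copy of $\psi$.
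\begin{enumerate}
\item Let $\gamma_1,\dots,\gamma_n$ be simple loops with linearly independent $d\hm_{\gamma_j}$. Write $\psi=\psi^\perp+\sum_jc_j\,d\hm_{\gamma_j}$, where $\oint_{\gamma_j}\ast\psi^\perp=0$ for all $j$. There is a deterministic $a\in\RR^n$ such that, given $\psi^\perp$ and the coset $c+\ZZ^n$, the vector $c$ is distributed on this coset with weights proportional to
\[
\exp\Bigl(-\frac\pi2\Bigl\|\sum_j(c_j+a_j)\,d\hm_{\gamma_j}\Bigr\|^2\Bigr).
\]
\item If $\int_\Omega g(z_0,\cdot)\,\delta<\infty$ for some $z_0$, then $\psi-\psi'$ almost surely has integer boundary values. If $\widehat\CC\smallsetminus\Omega$ is uniformly perfect, it suffices instead that $\psi-\psi'$ almost surely has boundary values.
\item The $U_m$ are the centered correlations of a compactified free field if and only if $\|\psi-\psi'\|<\infty$ almost surely. In particular this holds whenever $\int_\Omega\delta<\infty$.
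\item If $\Omega$ is a bounded domain whose boundary consists of finitely many disjoint analytic curves, then the conditions in \textup{(3)} are equivalent to
\begin{equation}\label{eq:log}
\int_{\operatorname{dist}(z,\partial\Omega)>\eps}\delta=o\Bigl(\log\frac1\eps\Bigr),\qquad\eps\to0 .
\end{equation}
\end{enumerate}
\end{thma}

In the setting of (4), Dirichlet boundary conditions for $U_2$ make $\delta$ bounded, whereas~\eqref{eq:log} holds as soon as $\delta(z)=o(1/\operatorname{dist}(z,\partial\Omega))$. So the boundary conditions for $U_2$ and $U_3$ are replaced by an estimate on the single function $|f^{[+,-]}(z,z)|$. This estimate is optimal: the right-hand side of~\eqref{eq:log} cannot be replaced by any positive multiple of $\log\frac1\eps$, even in the disc. Positivity cannot simply be omitted either. Both examples are in Section~\ref{sec:ex}.

\subsection{Main result: Riemann surfaces}

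Now let $\Sigma_0$ be a connected open subset, with non-polar complement, of a compact Riemann surface. This covers all the domains above, as well as compact bordered surfaces with or without punctures. Fix a nowhere vanishing holomorphic differential on $\Sigma_0$ and write it locally as $dz$. Dirac kernels are defined as before, except that the pole of $f^{[+,+]}$ is subtracted only near the diagonal. The definitions of $U_m$, $g$, $\phi$ and boundary values are unchanged.

To a loop $\gamma$ we attach the harmonic differential $u_\gamma$ of finite energy that satisfies
\begin{equation}\label{eq:ugamma}
\langle\eta,u_\gamma\rangle=\oint_\gamma\ast\eta\qquad\text{for all harmonic $\eta$ of finite energy.}
\end{equation}
Definition~\ref{def:cff} applies with $\Lambda$ the group of all $u_\gamma$. On a compact bordered surface $\Lambda$ is the group of integer differentials of~\cite{Bas}. A \emph{twist} is a map $\sigma:\Lambda\to\{\pm1\}$ with
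\[
\sigma(u+u')=\sigma(u)\sigma(u')(-1)^{\int u\wedge u'}.
\]
When $\EE\sigma(u)\neq0$ we put $\mathsf E_\sigma[X]=\EE[\sigma(u)X]/\EE[\sigma(u)]$.

On a surface with handles Kenyon's identities describe a signed measure; see also Remark~\ref{rem:genus}. Let $\mu$ be a finite real signed measure of total mass one on the space of real harmonic differentials on $\Sigma_0$. We say that $\mu$ \emph{represents} the kernel if $\int\exp(t\sup_C|\psi|)\,d|\mu|<\infty$ for all $t$ and all compact $C\subset\Sigma_0$, and
\[
U_m(p_1,\dots,p_m)=\int\EE\prod_{j=1}^m(d\phi+\psi)(p_j)\,d\mu(\psi),\qquad m\ge1 .
\]
This involves no condition at the boundary. Put $\delta_\mu=\int|\psi|^2\,d|\mu|$, regarded as an area form.

\begin{thma}\label{thm:B}
Let $\mu$ represent a Dirac kernel on $\Sigma_0$.
\begin{enumerate}
\item For each loop $\gamma$ there is $\chi_\gamma\in\CC^*$ such that, for all bounded measurable $F$,
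\begin{equation}\label{eq:shift}
\int F(\psi+u_\gamma)\exp\Bigl(\pi i\oint_\gamma\psi-\pi\oint_\gamma\ast\psi\Bigr)d\mu=\chi_\gamma\int F(\psi)\,d\mu .
\end{equation}
\item If $\int g(p_0,\cdot)\,\delta_\mu<\infty$ for some $p_0$, then $\psi-\psi'$ has integer boundary values for $|\mu|\otimes|\mu|$-almost every pair $(\psi,\psi')$.
\item Assume that $\int\delta_\mu<\infty$, or that $\Sigma_0$ is the interior of a compact bordered surface and $\delta_\mu$ satisfies~\eqref{eq:log} in a metric smooth up to the boundary. Then there are a compactified free field $dh=d\phi+u$ and a twist $\sigma$ such that $\EE\sigma(u)\ne0$ and
\[
U_m(p_1,\dots,p_m)=\mathsf E_\sigma\prod_{j=1}^m(dh-\mathsf E_\sigma dh)(p_j),\qquad m\geq 1 .
\]
\end{enumerate}
\end{thma}

By~\cite[Theorem~B]{Bas}, every kernel on a compact bordered surface with Dirichlet $U_2$ and $U_3$ has a representing measure with bounded $\delta_\mu$, so it falls under (3). Our proof does not use that theorem. In the plane it also gives a formula for the twist, see Remark~\ref{rem:twist}. We do not settle the question from~\cite{Bas} of whether a positive definite covariance matrix of the boundary heights alone excludes a twist.

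\subsection{Discussion of the proof}

The main tool is Proposition~\ref{prop:bos}, which writes off-diagonal minors of the kernel as exponential moments of $\psi$. It is an instance of the boson--fermion correspondence. Classical relatives are Fay's identity~\cite{Fay} and the determinantal identities of~\cite{BOS}, and exponential observables of dimers were studied in~\cite{Dub}. The version we need is local, so it holds regardless of boundary conditions.

We continue this identity analytically in two ways. Moving a marked point around a loop gives~\eqref{eq:shift}, since the kernel is single-valued. Moving a point and its mirror image along a Brownian path gives information about $\exp(2\pi i\int\psi)$. Along a suitable sequence of times one entry of the determinant dominates, and this forces the boundary values to be integer. The other entries are bounded by means of the quadratic equation for cyclic products of three entries used in~\cite{CD,Bas}. Finally, integer boundary values that are not locally constant cost infinite energy.

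\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the potential theory. In Section~\ref{sec:bos} we construct $\psi$ and prove the bosonization identity. The theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:ex} gives the sharpness examples and constructs kernels in infinitely connected domains.

\section{Preliminaries on Riemann surfaces}\label{sec:prelim}

All tensors are written in the coordinate $z$, and we often write $p$ for $z(p)$. We use $\ast dx=dy$, and we parametrize $Z$ so that $z(Z_t)$ is locally a standard Brownian motion.

\subsection{Bergman kernel along a Brownian path}

Near the diagonal put $\tilde g(p,q)=g(p,q)+\log|p-q|$, and define
\[
\kappa(p)=e^{-\tilde g(p,p)},\qquad K(p)=-\tfrac2\pi\,\partial_p\bar\partial_q\tilde g(p,q)\big|_{q=p}.
\]
By Schiffer's formula $K\geq0$ is the Bergman kernel on the diagonal. Differentiating gives Suita's identity $\Delta\log\kappa=4\pi K$~\cite{Sui}.

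We use the following standard facts. Almost surely $g(Z_t,\cdot)\to0$ locally uniformly as $t\uparrow\tau$. For $F\ge0$ we have $\EE_p\int_0^\tau F(Z_t)\,dt=\frac1\pi\int g(p,\cdot)F$. For harmonic $\eta$ the process $\int_{Z[0,t]}\eta$ is a local martingale, so it converges exactly when $\int_0^\tau|\eta(Z_t)|^2dt<\infty$. In particular $\eta$ has boundary values if $\int g(p,\cdot)|\eta|^2<\infty$, for instance if $\|\eta\|<\infty$.

\begin{lemma}\label{lem:K}
Almost surely $\int_0^\tau K(Z_t)\,dt=\infty$.
\end{lemma}

\begin{proof}
Let $\lambda|dz|$ be a smooth metric on the ambient compact surface. In this metric the exit time $\int_0^\tau\lambda(Z_t)^2dt$ has bounded mean $e(p)=\frac1\pi\int g(p,\cdot)\lambda^2$, and $e(Z_t)\to0$ almost surely.

Take a chart $\zeta$ from a finite atlas of the ambient surface. Extend $g(p,\cdot)$ by zero and regularize it on a polar set. Then $g(p,\cdot)+\log|\zeta-\zeta(p)|$ is subharmonic. The mean value inequality on a disc of small radius $\eps$ gives
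\[
-\log(\kappa/\lambda)(p)\le\log\eps+C+C\eps^{-2}e(p).
\]
Hence $\log(\kappa/\lambda)(Z_t)\to+\infty$. By It\^o's formula this process is a continuous local martingale plus $\int_0^t(2\pi K+O(\lambda^2))(Z_s)\,ds$. A continuous local martingale cannot tend to $+\infty$, so the integral of $K$ diverges.
\end{proof}

\subsection{Integer differentials}

We need a form of Royden's decomposition; see~\cite{AS} for background on this subsection.

\begin{lemma}\label{lem:royden}
Let $F$ be bounded and locally Lipschitz with $\|dF\|<\infty$, and suppose that $F(Z_t)$ converges almost surely. Put $H(p)=\EE_p\lim F(Z_t)$. Then there are $F_k\in C_c^\infty(\Sigma_0)$ with $F_k\to F-H$ almost everywhere and $dF_k\to d(F-H)$ in $L^2$. In particular $\|dH\|\le\|dF\|$, and $\langle\eta,dH\rangle=\langle\eta,dF\rangle$ for harmonic $\eta$ of finite energy.
\end{lemma}

\begin{proof}
Take a smooth exhaustion $\Omega_k$ of $\Sigma_0$. Let $H_k$ be harmonic in $\Omega_k$ and equal to $F$ elsewhere. Then $H_k\to H$ pointwise. The forms $d(F-H_k)$ are the orthogonal projections of $dF$ onto the increasing spaces $dH_0^1(\Omega_k)$, so they converge in $L^2$. It remains to approximate $F-H_k$ by smooth functions.
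\end{proof}

For a simple loop $\gamma$ put
\begin{equation}\label{eq:v}
v_\gamma(p)=-\frac1{2\pi}\oint_\gamma\ast dg(\cdot,p).
\end{equation}
This is the unique bounded harmonic function on $\Sigma_0\smallsetminus\gamma$ that tends to zero along $Z$ and continues harmonically across $\gamma$ after $1$ is subtracted on the left side. Let $\beta$ be a cutoff function supported in a collar on the left of $\gamma$ and equal to $1$ near $\gamma$. Then $v_\gamma-\beta$ is the Green potential of a function in $C_c^\infty$, so $\langle\eta,dv_\gamma\rangle=\langle\eta,d\beta\rangle=\oint_\gamma\ast\eta$ for $\eta$ as in~\eqref{eq:ugamma}. Thus $u_\gamma=dv_\gamma$ off $\gamma$, and by linearity this holds for all loops.

It follows that elements of $\Lambda$ have integer periods, and $\oint_\gamma u=\pm\int u_\gamma\wedge u$. If $\gamma$ is simple and separates $\Sigma_0$, then $u_\gamma=\pm d\hm_W$, where $W$ is either side of $\gamma$ and $\hm_W(p)$ is the probability that $Z$ started at $p$ eventually stays in $W$. So our two definitions of $\Lambda$ agree.

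We call $\Sigma_0$ \emph{thick} if the non-zero values of $\|u_\gamma\|$, over separating simple loops $\gamma$, are bounded away from zero.

\begin{lemma}\label{lem:lattice}
Let $\eta=dY$ have integer boundary values. If $Y^{-1}(t)$ is compact for some regular value $t\in(0,1)$, then $\eta\in\Lambda$. Such a value exists if $\Sigma_0$ is thick and $\|\eta\|<\infty$.
\end{lemma}

\begin{proof}
A compact regular level set is a finite union of simple loops $\gamma_i$. Off these loops lift $Y$ to a function with values in $(t-1,t)$. The lift is bounded and harmonic, has a unit jump across each $\gamma_i$, and tends to zero along $Z$. So it equals $\sum\pm v_{\gamma_i}$, and $\eta\in\Lambda$.

Now let $\|\eta\|<\infty$. We first show that for almost every $t$ all components of $Y^{-1}(t)$ are compact. Apply Lemma~\ref{lem:royden} to $F=\sin^2\pi Y$, for which $H=0$, and arrange that $\|d(F_k-F)\|\le2^{-k}$. By the coarea formula,
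\[
\int_0^1dt\int_{Y=t}|d(F_k-F)|\le2^{-k}\|\eta\| .
\]
So almost every $t$ is a regular value for which the inner integral tends to zero and $F_k\to\sin^2\pi t>0$ almost everywhere on $Y^{-1}(t)$. As $F$ is constant on $Y^{-1}(t)$, the oscillation of $F_k$ on each component tends to zero. This is impossible on a non-compact component, since every $F_k$ vanishes somewhere on it.

Fix such a $t$ and a Lipschitz function $\varphi$ on $\RR/\ZZ$ with $\varphi(t)=0$ and $\varphi(0)=1$. Let $\Sigma'\subset\Sigma_0$ be a connected compact subsurface of full genus, outside which $\eta$ has energy less than $\eps$. Suppose that a component $\gamma$ of $Y^{-1}(t)$ misses $\Sigma'$. Then $\gamma$ separates $\Sigma_0$, and one of its sides $W$ misses $\Sigma'$. Lemma~\ref{lem:royden} applied to $\varphi(Y)1_W$ gives $\|u_\gamma\|^2\le\operatorname{Lip}(\varphi)^2\eps$. Also $u_\gamma\ne0$, because $\oint_\gamma\ast\eta\neq0$ on a regular level curve. For small $\eps$ this contradicts thickness. Hence every component meets $\Sigma'$, so there are finitely many of them.
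\end{proof}

A closed set $E\subset\widehat\CC$ with $\infty\in E$ is uniformly perfect if the round annuli in its complement that separate it have bounded moduli. This property is M\"obius invariant. By Pommerenke's theorem~\cite{Pom} it implies $\operatorname{cap}(E\cap\overline D(a,r))\ge c_0r$ for some $c_0>0$, all finite $a\in E$ and all $r>0$.

\begin{lemma}\label{lem:up}
If a planar domain $\Omega$ is thick, or if its complement is uniformly perfect, then $K\le C\kappa^2$.
\end{lemma}

\begin{proof}
Let $E$ be the set of points near which $\widehat\CC\smallsetminus\Omega$ is not polar. It differs from $\widehat\CC\smallsetminus\Omega$ by a polar set, so $\widehat\CC\smallsetminus E$ has the same $g$, $K$ and $\kappa$ as $\Omega$. We may assume that $\infty\in E$.

An annulus with radii $r<R$ that separates $E$ contains a concentric circle $\gamma\subset\Omega$. Both sides of $\gamma$ have positive harmonic measure, and Lemma~\ref{lem:royden} gives $0<\|u_\gamma\|^2\le2\pi/\log(R/r)$. So $E$ is uniformly perfect in both cases.

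Let $a\in E$ be nearest to $z$, and put $d=|z-a|$. By monotonicity of the Green's function, $\kappa(z)$ is at least the capacity of the image of $E\cap\overline D(a,d)$ under $\zeta\mapsto1/(\zeta-z)$. On this set the map multiplies distances by at least $(2d)^{-2}$, so $\kappa(z)\ge c_0/(4d)$. Comparison with the disc $D(z,d)$ gives $\pi K(z)\le d^{-2}$.
\end{proof}

\section{Harmonic part of the field and bosonization}\label{sec:bos}

\subsection{Kernel on two sheets}

Let $\Sigma$ be the \emph{disjoint} union of $\Sigma_0$ and its mirror image, the latter with the coordinate $\bar z$. We write $p\mapsto\bar p$ for the involution exchanging the sheets. For $p,q\in\Sigma_0$ and $s,t\in\{\pm\}$ put
\[
S(p^{[s]},q^{[t]})=2\pi i\,t\,f^{[s,t]}(p,q).
\]
Then $S$ is holomorphic off the diagonal of $\Sigma\times\Sigma$, and
\begin{equation}\label{eq:S}
S(\bar p,\bar q)=\overline{S(p,q)},\qquad S(p,q)=\frac1{p-q}+r(p)+O(p-q)
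\end{equation}
with $r$ holomorphic. For a tuple $\x=(x_1,\dots,x_m)$ of distinct points of $\Sigma$ put $A(\x)=\det[1_{i\ne j}S(x_i,x_j)]$, with $A(\varnothing)=1$.

We encode a real 1-form $\psi$ by a function $J_\psi$ on $\Sigma$:
\[
J_\psi\,dz=\pi i\psi-\pi\ast\psi\quad\text{on }\Sigma_0,\qquad J_\psi(\bar p)=\overline{J_\psi(p)} .
\]
Thus $\psi=\frac1{2\pi i}(J_\psi(p)\,dz-J_\psi(\bar p)\,d\bar z)$ and $|J_\psi|=\pi|\psi|$. The form $\psi$ is harmonic if and only if $J_\psi$ is holomorphic. A field $dh$ has correlations $U_m$ exactly when $J_{dh}$ has correlations $A$.

Let $B(x,y)=\EE J_{d\phi}(x)J_{d\phi}(y)$. It is symmetric and holomorphic off the diagonal, $B(x,y)-(x-y)^{-2}$ is holomorphic near the diagonal, and $B(p,\bar p)=-\pi K(p)$. Away from $y$ the function $B(\cdot,y)$ is square integrable, since by the mean value property it agrees there with a derivative of the Green potential of a function in $C^\infty_c$.

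For a function $a$ on $\Sigma$ define
\[
\W(\x;a)=\sum_{\mathcal P}\prod_{\{i,j\}\in\mathcal P}B(x_i,x_j)\prod_{j\notin\mathcal P}a(x_j),\qquad
V(\x)=\sum_{\mathcal P}\prod_{\{i,j\}\in\mathcal P}\bigl(-B(x_i,x_j)\bigr)\,A\bigl((x_j)_{j\notin\mathcal P}\bigr),
\]
where $\mathcal P$ runs over the partial pairings of $\{1,\dots,m\}$. By Wick's formula, the moment identity in the definition of a representing measure takes either of the equivalent forms
\begin{equation}\label{eq:rep}
A(\x)=\int\W(\x;J_\psi)\,d\mu,\qquad V(\x)=\int\prod_jJ_\psi(x_j)\,d\mu .
\end{equation}
In particular $\int\psi\,d\mu=0$, and $\x=(p,\bar p)$ gives
\begin{equation}\label{eq:diag}
|S(p,\bar p)|^2=\pi K(p)-\int|J_\psi(p)|^2\,d\mu .
\end{equation}

The two cyclic products of $S$ over three points $x,y,w$ have sum $A(x,y,w)$ and product $-A(x,y)A(y,w)A(w,x)$, as observed in~\cite{CD,Bas}. Therefore
\begin{equation}\label{eq:root}
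|S(x,y)S(y,w)S(w,x)|\le|A(x,y,w)|+|A(x,y)A(y,w)A(w,x)|^{1/2}.
\end{equation}

\subsection{Harmonic part}\label{sec:harm}

\begin{lemma}\label{lem:V}
The function $V$ is holomorphic on $\Sigma^m$. If all $x_j$ lie in a fixed compact set, then $|V(\x)|\le(Cm^{2/3})^m$.
\end{lemma}

\begin{proof}
Near a generic point of $\{x_1=x_2\}$, the terms of $V$ that may be singular group into multiples of $A(x_1,x_2,\mathbf y)-B(x_1,x_2)A(\mathbf y)$. This expression has at most a simple pole and is symmetric in $x_1,x_2$, so it has no pole. The remaining singular set has codimension two and is removable.

Put $\rho_i=1+\sum_{j\ne i}\operatorname{dist}(x_i,x_j)^{-2}$. Hadamard's inequality bounds $|A((x_i)_{i\in I})|$ by $\prod_{i\in I}C\rho_i^{1/2}$. The sum over perfect pairings of $I$ of the products of $|B|$ has the same bound. Indeed, the square of the hafnian of a non-negative matrix is at most its permanent, which is at most the product of the row sums. Hence $|V|\le\prod_i2C\rho_i^{1/2}$.

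Now move the points independently and uniformly in discs of a fixed small radius. Then $\EE\rho_i^{3/4}\le C'm$, so $\EE\log\rho_i^{1/2}\le\frac23\log(C'm)$ by Jensen's inequality. The bound follows because $\log|V|$ is plurisubharmonic.
\end{proof}

Thus $U_m$ is a sum over partial pairings of covariances of $d\phi$ multiplied by a form that is smooth and harmonic in the unpaired variables. We use this expansion to evaluate $U_m$ on real test 1-forms $\alpha_1,\dots,\alpha_m$ with arbitrary compact supports. A pair contributes
\[
\EE\langle d\phi,\alpha_i\rangle\langle d\phi,\alpha_j\rangle=\pi^{-1}\langle\Pi\alpha_i,\Pi\alpha_j\rangle,
\]
where $\Pi$ is the orthogonal projection onto the closure of $dC_c^\infty$. This amounts to differentiating the height correlations, whose singularities are logarithmic, in the sense of distributions. The kernel is \emph{positive} if the numbers so obtained are the joint moments of a family of real random variables $\langle dh,\alpha\rangle$.

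\begin{prop}\label{prop:rep}
A positive kernel is represented by a probability measure.
\end{prop}

\begin{proof}
Choose $F_k\in C_c^\infty$ with $dF_k\to\Pi\alpha$. Harmonic forms are orthogonal to $dC_c^\infty$, so
\[
\EE\langle dh,dF_k-dF_l\rangle^2=\pi^{-1}\|dF_k-dF_l\|^2 .
\]
Hence $\langle dh,\alpha-dF_k\rangle$ converges in $L^2$, with all moments bounded. Since $\Pi(\alpha-dF_k)\to0$, only the empty pairing contributes to the joint moments of the limits.

Take for $\alpha$ radial bump functions multiplied by $dx$ and $dy$. By the mean value property we get random variables $J(x)$, $x\in\Sigma$, with $J(\bar x)=\overline{J(x)}$ and joint moments $V$. As $\EE J(x)\overline{J(y)}=V(x,\bar y)$, the map $x\mapsto J(x)\in L^2$ is holomorphic. Its Taylor series provide a holomorphic modification $J_\psi$. The mean value inequality and Lemma~\ref{lem:V} give $\EE\sup|J_\psi|^{2m}\le(Cm^{2/3})^{2m}$ on compact sets. So all exponential moments are finite.
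\end{proof}

\begin{lemma}\label{lem:det}
Let $\nu$ be a complex measure on harmonic differentials with all exponential moments on compact sets. Let $b$ be continuous on a dense open subset of $\Sigma$. If $\int\W(\x;J_\psi+b)\,d\nu=0$ for a dense set of tuples $\x$ of each length $m\geq0$, then $\nu=0$.
\end{lemma}

\begin{proof}
By continuity and induction on $m$, all moments $\int\prod J_\psi(x_j)\,d\nu$ vanish. The Fourier transforms of the finite-dimensional marginals of $\nu$ are entire, so they vanish too.
\end{proof}

In particular the representing measure is unique. Until the end of Section~\ref{sec:proof}, $\mu$ represents the kernel.

\subsection{Bosonization}

Let $D_1,\dots,D_k\subset\Sigma$ be disjoint coordinate discs and let $p_i\ne q_i\in D_i$. Denote by $M_k(\x)$ the determinant of $S$ with rows $p_1,\dots,p_k,x_1,\dots,x_m$ and columns $q_1,\dots,q_k,x_1,\dots,x_m$, with the entries $S(x_j,x_j)$ replaced by $0$. Let $B^\circ(x,y)$ equal $B(x,y)-(x-y)^{-2}$ if $x,y$ lie in the same disc, and $B(x,y)$ otherwise. For a chain $\Gamma$ in $\Sigma$ put
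\[
b_\Gamma(x)=\int_\Gamma B(y,x)\,dy,\qquad T_\Gamma(\x)=\int e^{\int_\Gamma J_\psi}\,\W(\x;J_\psi+b_\Gamma)\,d\mu .
\]

\begin{prop}\label{prop:bos}
Let $\Gamma$ be the sum of paths from $q_i$ to $p_i$ in $D_i$. Then
\begin{equation}\label{eq:bos}
M_k(\x)=\exp\Bigl(\int_\Gamma r+\frac12\int_\Gamma\int_\Gamma B^\circ\Bigr)\,T_\Gamma(\x)\prod_{i=1}^k\frac1{p_i-q_i}.
\end{equation}
\end{prop}

\begin{proof}
For $k=0$ this is~\eqref{eq:rep}. For the induction step write $p=p_k$ and $q=q_k$, and let $F(\x)$ be either side of~\eqref{eq:bos} multiplied by $p-q$. It is holomorphic in $p$ near $q$, and at $p=q$ it equals the same side for $k-1$. We claim that
\[
\widetilde F(x)=F(x,\x)-\Bigl(\frac1{x-p}-\frac1{x-q}\Bigr)F(\x)
\]
is holomorphic at $x=p$ and at $x=q$, and that
\begin{equation}\label{eq:ode}
\widetilde F(p)=(\partial_p-r(p))F(\x).
\end{equation}

For the right-hand side we use
\[
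\W(x,\x;a)=a(x)\W(\x;a)+\sum_jB(x,x_j)\W(\x\smallsetminus x_j;a)
\]
together with $b_\Gamma(x)=\frac1{x-p}-\frac1{x-q}+\int_\Gamma B^\circ(\cdot,x)$ for $x\in D_k$. The poles cancel. At $x=p$ the three remaining terms are those obtained by applying $\partial_p$ to $e^{\int J_\psi}$, to $e^{\frac12\iint B^\circ}$ and to the $b_\Gamma(x_j)$.

For the left-hand side expand $M_k(x,\x)$ along the column $x$. The entry in row $p$ contributes $-S(p,x)M_k(\x)|_{p=x}$. All other cofactors contain both the row $p$ and the row $x$, so they are $O(x-p)$. By~\eqref{eq:S},
\[
M_k(x,\x)=\frac{M_k(\x)}{x-p}+(\partial_p-r(p))M_k(\x)+O(x-p),
\]
which gives~\eqref{eq:ode}. Expanding along the row $x$ shows that the residue at $x=q$ is $-M_k(\x)$. This proves the claim.

Now let $F$ be the difference of the two sides, multiplied by $p-q$. Suppose that $F(\x)=O((p-q)^l)$ as $p\to q$ for all tuples $\x$. For $l=1$ this is the induction hypothesis. Then $\widetilde F(x)=O((p-q)^l)$ on a small fixed circle around $q$, and hence at $x=p$ by the maximum principle. So~\eqref{eq:ode} yields $F(\x)=O((p-q)^{l+1})$. Therefore $F=0$.
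\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Continuation around a loop}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
For $k=1$, Proposition~\ref{prop:bos} gives
\[
M_1(\x)\,T_\Gamma(\varnothing)=S(p,q)\,T_\Gamma(\x).
\]
Take $q\in\gamma$ and $\x$ disjoint from $\gamma$, and continue this identity in $p$ along $\gamma$. Both $M_1$ and $S$ are single-valued. Multiplying by $p-q$ and closing the loop, we obtain $A(\x)T_\gamma(\varnothing)=T_\gamma(\x)$.

By~\eqref{eq:v} we have $b_\gamma=J_{u_\gamma}$. So, with $\chi_\gamma=T_\gamma(\varnothing)$,
\[
\int e^{\oint_\gamma J_\psi}\,\W(\x;J_{\psi+u_\gamma})\,d\mu=\chi_\gamma\int\W(\x;J_\psi)\,d\mu .
\]
Lemma~\ref{lem:det} turns this into~\eqref{eq:shift}. The measure on the left is non-zero, so $\chi_\gamma\ne0$.
\end{proof}

\begin{lemma}\label{lem:gibbs}
Let $u_j=u_{\gamma_j}$, $j=1,\dots,n$, be linearly independent. Write $\psi=\psi^\perp+\sum c_ju_j$ with $\oint_{\gamma_j}\ast\psi^\perp=0$. There is $a\in\RR^n$ such that, under the normalized measure $|\mu|$ and given $\psi^\perp$ and $c+\ZZ^n$, the vector $c$ has weights proportional to $G(c)=\exp(-\frac\pi2\|\sum(c_j+a_j)u_j\|^2)$.
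\end{lemma}

\begin{proof}
By~\eqref{eq:ugamma} the decomposition exists, is unique, and $\oint_{\gamma_j}\ast\psi=\langle\sum c_iu_i,u_j\rangle$. Define $a$ by
\[
\log|\chi_{\gamma_j}|=\tfrac\pi2\|u_j\|^2+\pi\Bigl\langle\sum_i a_iu_i,u_j\Bigr\rangle,\qquad j=1,\dots,n.
\]
Taking total variations in~\eqref{eq:shift} shows that $G(c)^{-1}|\mu|$ is invariant under the shifts by $u_j$. It is therefore the product of the counting measure on $\ZZ^n$ and a measure on $\{c\in[0,1)^n\}$.
\end{proof}

\begin{lemma}\label{lem:thick}
If $\|\psi-\psi'\|<\infty$ for almost every pair, then $\Sigma_0$ is thick.
\end{lemma}

\begin{proof}
Fix $\psi_*$ such that $\eta=\psi-\psi_*$ has finite energy almost everywhere. Suppose that $0<s_k=\|u_{\gamma_k}\|\to0$ for separating simple loops $\gamma_k$. Choose sides $W_k$ such that $H_k=\hm_{W_k}$ is at most $1/2$ at a fixed point. Since $dH_k\to0$ locally uniformly, the sets $\{H_k>3/4\}$ eventually avoid every compact set.

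Along $Z$ the function $H_k$ tends to $0$ or $1$, and $(4H_k-3)^+$ has the same limit. Lemma~\ref{lem:royden} shows that $\xi_k=\langle\eta,u_{\gamma_k}\rangle/s_k$ satisfies
\[
|\xi_k|^2\le16\int_{H_k>3/4}|\eta|^2\longrightarrow0\qquad\text{almost everywhere.}
\]
On the other hand, by Lemma~\ref{lem:gibbs} the law of $\xi_k$ is a mixture of distributions on cosets of $s_k\ZZ$ with weights $\exp(-\frac\pi2(\xi-m_k)^2)$, for some constants $m_k$. Under the normalized $|\mu|$, the event $|\xi_k|\le1/2$ thus has probability at most $2^{-1/2}+o(1)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:atomic}
If $\psi-\psi'\in\Lambda$ for almost every pair, then the conclusion of Theorem~\ref{thm:B}(3) holds. If moreover $\mu\ge0$, then $\sigma\equiv1$.
\end{lemma}

\begin{proof}
The measure $\mu$ is carried by a countable set $\psi_*+\Lambda$, and we may take $\psi_*$ to be an atom. Put
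\[
\vartheta(u)=e^{\frac\pi2\|u\|^2}\mu\{\psi_*+u\}/\mu\{\psi_*\}.
\]
Apply~\eqref{eq:shift} to the indicator of $\psi_*+u+u_\gamma$ and use~\eqref{eq:ugamma}. We get $\vartheta(u+u_\gamma)=C_\gamma(-1)^{\oint_\gamma u}\vartheta(u)$ with $C_\gamma\ne0$ independent of $u$, and $u=0$ gives $C_\gamma=\vartheta(u_\gamma)$. Hence $\ell=\log|\vartheta|$ is additive and $\sigma=\operatorname{sign}\vartheta$ is a twist.

The weights are summable because $\mu$ is finite, and $\EE\sigma(u)\neq0$ because $\mu$ has total mass one. Finally, $\int\psi\,d\mu=0$ gives $\psi_*=-\mathsf E_\sigma u$.
\end{proof}

\begin{rem}\label{rem:genus}
Positive kernels exist only in genus zero. Indeed, for $\mu\ge0$ the identity~\eqref{eq:shift} makes $\exp(\pi i\oint_\gamma\psi)$ almost surely constant. If $\gamma'$ crosses $\gamma$ once, then the shift by $u_{\gamma'}$ changes the sign of this function, although it preserves the null sets of $\mu$.
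\end{rem}

\begin{rem}\label{rem:twist}
In a planar domain $B(x,y)-(x-y)^{-2}$ is holomorphic on $\Omega\times\Omega$, so~\eqref{eq:bos} itself can be continued along $\gamma$. This gives $\chi_\gamma=\exp(\frac\pi2\|u_\gamma\|^2-\oint_\gamma r\,dz)$. In the setting of Lemma~\ref{lem:atomic} the forms $\psi$ are then exact, and $\sigma(u_\gamma)$ is the sign of the real number $\exp\oint_\gamma r\,dz$.
\end{rem}

\subsection{Continuation to the boundary}

\begin{prop}\label{prop:int}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\int g(p_0,\cdot)\,\delta_\mu<\infty$;
\item[(b)] $\mu\ge0$, $K\le C\kappa^2$, and $\psi-\psi'$ has boundary values for almost every pair.
\end{enumerate}
Then $\psi-\psi'$ has integer boundary values for almost every pair.
\end{prop}

\begin{proof}
By Harnack's inequality neither hypothesis depends on the base point. Fix $\psi_*$ such that $\psi-\psi_*$ has boundary values almost everywhere; in case (a) take $\psi_*=0$.

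Choose $w\in\Sigma_0$ with $S(\bar w,w)\ne0$. If there is no such point, then $S$ vanishes identically between different sheets, and we take any $w$. Call $\x$ \emph{generic} if the points of $P=\{w,x_j,\bar x_j\}$ are distinct and $S(a,b)\ne0$ for all $a\neq b$ in $P$, except when $S$ vanishes identically on that pair of sheets. Generic tuples are dense. Fix a countable dense family of them, and start $Z$ at $w$.

\smallskip
\emph{Step 1: an identity along the path.}
Apply Proposition~\ref{prop:bos} with $(p_1,q_1)=(z,w)$ and $(p_2,q_2)=(\bar w,\bar z)$, where $z$ is near $w$. Then
\[
\int_\Gamma J_\psi=2\pi i\int_w^z\psi,\qquad\frac12\int_\Gamma\int_\Gamma B^\circ=2\tilde g(z,w)-\tilde g(z,z)-\tilde g(w,w),
\]
and $b_\Gamma=b_z-b_w$ with $b_z=\frac i\pi J_{dg(z,\cdot)}$. Therefore
\begin{equation}\label{eq:two}
M_2(\x)=N\int e^{2\pi i\int_w^z(\psi-\psi_*)}\,\W(\x;J_\psi+b_z-b_w)\,d\mu,
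\end{equation}
where
\[
N=-\kappa(z)\kappa(w)\exp\Bigl(2g(z,w)+2i\operatorname{Im}\int_w^zr+2\pi i\int_w^z\psi_*\Bigr).
\]
Both sides are real analytic in $z$, so~\eqref{eq:two} persists along any path in $\Sigma_0\smallsetminus P$. Note that $|N|\ge\kappa(z)\kappa(w)$.

Put $z=Z_t$ and $I(\psi,Z)=\lim_{t\uparrow\tau}\int_{Z[0,t]}(\psi-\psi_*)$. We have $b_z\to0$. By Fubini's theorem and dominated convergence, for almost every $Z$ the integral in~\eqref{eq:two} tends to
\[
T_Z(\x)=\int e^{2\pi iI(\psi,Z)}\,\W(\x;J_\psi-b_w)\,d\mu .
\]
By Lemma~\ref{lem:det}, $T_Z$ does not vanish identically.

\smallskip
\emph{Step 2: the leading term of the determinant.}
Let $L(\x)$ be the minor of $M_2(\x)$ obtained by deleting the row $z$ and the column $\bar z$. It does not depend on $z$, and $L(\varnothing)=S(\bar w,w)$. Put
\[
\beta(z)=\|J_\psi(z)\|_{L^{3/2}(|\mu|)}+\sum_{a\in P}|B(z,a)| .
\]
We claim that for a fixed generic $\x$,
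\begin{equation}\label{eq:lead}
M_2(\x)=-S(z,\bar z)L(\x)+O(\beta(z)).
\end{equation}
Every other term of the determinant is a constant multiple of some $S(z,b)S(\bar a,\bar z)$ with $a,b\in P$. By~\eqref{eq:S} this product has modulus $|S(a,z)S(z,b)|$. By~\eqref{eq:rep} and H\"older's inequality, $A(z,a)=O(\beta(z))$ and $A(z,a,b)=V(z,a,b)=O(\beta(z))$.

If $a=b$, the modulus is $|A(z,a)|$. If $a\ne b$ and $S(b,a)\ne0$, it is $O(\beta(z))$ by~\eqref{eq:root}. In the remaining case $a$ and $b$ lie on different sheets and one of the two factors vanishes. This proves~\eqref{eq:lead}.

\smallskip
\emph{Step 3: choice of times.}
We show that almost surely there are $t_k\uparrow\tau$ such that, at $z=Z_{t_k}$,
\begin{equation}\label{eq:times}
\beta=o(\sqrt K),\qquad\max\bigl(|N|,|S(z,\bar z)|\bigr)\ge\mathrm{const}\cdot\sqrt K>0 .
\end{equation}
After some time $t_0<\tau$ the path stays away from $P$, and $\int_{t_0}^\tau|B(Z_t,a)|^2dt<\infty$ for $a\in P$. Let $\Theta$ be the sum of $K^{-1}\sum_a|B(\cdot,a)|^2$ and
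\[
K^{-1}\int|J_\psi|^2\,d|\mu|\quad\text{in case (a)},\qquad\EE\min\bigl(1,|J_{\psi-\psi'}|^2/K\bigr)\quad\text{in case (b)}.
\]
By Lemma~\ref{lem:K}, the average of $\Theta(Z_s)$ over $[t_0,t]$ with respect to $K(Z_s)\,ds$ tends to zero as $t\uparrow\tau$. In case (b) this uses dominated convergence and the almost sure finiteness of $\int_0^\tau|J_{\psi-\psi'}(Z_s)|^2ds$. So we can choose $t_k\uparrow\tau$ with $\Theta(Z_{t_k})\to0$.

In case (a), \eqref{eq:times} now follows from~\eqref{eq:diag}. In case (b), \eqref{eq:diag} shows that $J_{\psi-\psi'}/\sqrt K$ is bounded in $L^2$. Along our sequence it tends to zero in probability, hence in $L^{3/2}$. Since $\psi'$ is centered, Jensen's inequality gives the same for $J_\psi/\sqrt K$. The second part of~\eqref{eq:times} follows from $K\le C\kappa^2$.

\smallskip
\emph{Step 4: conclusion.}
Combine~\eqref{eq:two} and~\eqref{eq:lead} for the tuples $\x$ and $\varnothing$. Divide by the maximum in~\eqref{eq:times} and pass to a subsequence. We obtain numbers $(\alpha_1,\alpha_2)\neq(0,0)$ with
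\[
\alpha_1T_Z(\x)=\alpha_2L(\x),\qquad\alpha_1T_Z(\varnothing)=\alpha_2L(\varnothing).
\]
If $S$ vanished between different sheets, we would always have $\alpha_2=0$, and so $T_Z\equiv0$, which is false. Hence $L(\varnothing)\ne0$, and
\[
T_Z(\x)=\frac{T_Z(\varnothing)}{L(\varnothing)}\,L(\x)\qquad\text{for all $\x$ in our family.}
\]
Here $L$ does not depend on $Z$. By Lemma~\ref{lem:det}, the measures $e^{2\pi iI(\cdot,Z)}\mu$ are proportional to one another for almost all $Z$. So for almost every pair, $I(\psi,Z)-I(\psi',Z)$ modulo $1$ is an almost surely constant function of $Z$.

Fix such a pair, and let $Y$ be a primitive of $\psi-\psi'$ on the universal cover. The function $p\mapsto\EE_p\lim e^{2\pi iY(Z_t)}$ is harmonic on the cover and bounded by $1$, and it has modulus $1$ above $w$. It is therefore constant, and we normalize $Y$ so that it equals $1$. Then $\lim Y(Z_t)\in\ZZ$ almost surely from every starting point. Comparing two lifts of a point, we see that the periods of $Y$ are integers. Thus $Y$ descends to the required map $\Sigma_0\to\RR/\ZZ$.
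\end{proof}

\subsection{Logarithmic threshold}

\begin{lemma}\label{lem:log}
Let $\Sigma_0$ be the interior of a compact bordered surface and let $\delta_\mu$ satisfy~\eqref{eq:log}. Then $\psi-\psi'\in\Lambda$ for almost every pair.
\end{lemma}

\begin{proof}
Let $d$ be the distance to the boundary. We have $\int d\cdot\delta_\mu=\int_0^\infty(\int_{d>s}\delta_\mu)\,ds<\infty$, and $g(p_0,\cdot)=O(d)$ near the boundary. By Proposition~\ref{prop:int}, for almost every pair $\eta=\psi-\psi'=dY$ has integer boundary values and $\int d\cdot|\eta|^2<\infty$. Put $\mathcal E(s)=\int_{d>s}|\eta|^2$.

Take a conformal collar $\{x+iy:x\in\RR/2\pi\ZZ,\ 0<y<y_0\}$ of a boundary circle. A lift of $Y$ to the strip equals
\[
\frac{nx}{2\pi}+\sum_{k\in\ZZ}a_ke^{ikx-|k|y},\qquad\sum_k|a_k|^2<\infty,
\]
plus a harmonic function that extends smoothly to $y=0$ and vanishes there. Its boundary function $Y_0(x)=\frac{nx}{2\pi}+\sum a_ke^{ikx}$ gives its limit along Brownian paths, so $Y_0$ is integer almost everywhere. Consequently
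\[
\omega(s):=\int_0^{2\pi}|Y_0(x+s)-Y_0(x)|\,dx\le\int_0^{2\pi}|Y_0(x+s)-Y_0(x)|^2\,dx .
\]
By Parseval's identity, with $O(1)$ terms depending on $\eta$,
\[
\begin{split}
\int_\eps^1\frac{\omega(s)}{s^2}\,ds&\le C_1\sum_k\min(|k|,\eps^{-1})|a_k|^2+O(1)\\
&\le\frac{C_2}\eps\int_0^\eps\sum_k|k||a_k|^2e^{-2|k|s}\,ds+O(1)\le\frac{C_3}\eps\int_0^\eps\mathcal E(s/C_3)\,ds+O(1).
\end{split}
\]
By~\eqref{eq:log}, the integral of $\eps^{-1}\int_0^\eps\mathcal E(s/C_3)\,ds$ against $|\mu|\otimes|\mu|$ is $o(\log\frac1\eps)$. Fatou's lemma then gives $\liminf_{s\to0}\omega(s)/s=0$ for almost every pair. Since $\omega$ is continuous and subadditive, it vanishes identically.

So $Y_0$ is constant on each boundary circle, and $Y$ extends continuously to the boundary by $0\in\RR/\ZZ$. All its other level sets are compact, and Lemma~\ref{lem:lattice} gives $\eta\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
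Part (1) was proved above, and part (2) is Proposition~\ref{prop:int}(a). If $\int\delta_\mu<\infty$, then (2) applies and almost every $\psi$ has finite energy. The surface is thick by Lemma~\ref{lem:thick}, so $\psi-\psi'\in\Lambda$ by Lemma~\ref{lem:lattice}. Under the other hypothesis of (3) this follows from Lemma~\ref{lem:log}. Lemma~\ref{lem:atomic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:rep} provides $\psi$, and~\eqref{eq:diag} says that $\EE|\psi|^2=\delta$. Part (1) is Lemma~\ref{lem:gibbs}. Part (2) follows from Proposition~\ref{prop:int} and Lemma~\ref{lem:up}.

For (3), suppose that $\|\psi-\psi'\|<\infty$ almost surely. Then $\Omega$ is thick by Lemma~\ref{lem:thick}, so $K\le C\kappa^2$ by Lemma~\ref{lem:up}. Proposition~\ref{prop:int}(b) and Lemma~\ref{lem:lattice} give $\psi-\psi'\in\Lambda$, and Lemma~\ref{lem:atomic} applies with $\sigma\equiv1$. Conversely, let the $U_m$ be the correlations of $d\phi+u-\EE u$. By Lemma~\ref{lem:V} the law of $u-\EE u$ has all exponential moments on compact sets, so it is the law of $\psi$ by Lemma~\ref{lem:det}. Hence $\psi-\psi'\in\Lambda$ has finite energy.

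In (4), sufficiency follows from Lemma~\ref{lem:log}. Necessity holds because $\delta$ is bounded for a compactified free field in such a domain.
\end{proof}

\section{Examples}\label{sec:ex}

In the first two examples $\Omega=\HH$, and we identify $\Sigma$ with $\CC\smallsetminus\RR$, so that $B(x,y)=(x-y)^{-2}$. A conformal map $\varphi$, extended to the second sheet by reflection, transports a kernel to $S(\varphi(p),\varphi(q))\varphi'(q)$.

\subsection{Half-plane: a random boundary jump}

For $0<\theta<1$ put
\[
S(p,q)=\frac1{p-q}+\frac\theta q .
\]
Let $\mathsf C=[1_{i\ne j}/(x_i-x_j)]$, $\mathsf D=\operatorname{diag}(1/x_j)$ and $\mathsf R=[1/x_j]_{i,j}$. The matrix $\mathsf R$ has rank one, and $\mathsf C+\mathsf R=\mathsf D^{-1}(\mathsf C+\mathsf D)\mathsf D$. Hence
\[
A(\x)=\det(\mathsf C-\theta\mathsf D+\theta\mathsf R)=(1-\theta)\det(\mathsf C-\theta\mathsf D)+\theta\det(\mathsf C+(1-\theta)\mathsf D).
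\]
Kenyon~\cite{Ken01} showed that $\det\mathsf C$ is the sum over perfect pairings of $\prod(x_i-x_j)^{-2}$. So $A(\x)=\EE\,\W(\x;J_\psi)$ for
\[
\psi=(\xi-\theta)\,\pi^{-1}d\arg z,
\]
where $\xi\in\{0,1\}$ is a Bernoulli variable with mean $\theta$.

The kernel is positive and $\psi-\psi'$ has integer boundary values. The field is not a compactified free field, since $\Lambda=0$ and $\psi\neq0$. After transporting it to the disc,
\[
\int_{|z|<1-\eps}\delta\sim\frac2\pi\,\theta(1-\theta)\log\frac1\eps .
\]
The constant can be arbitrarily small, so~\eqref{eq:log} is optimal.

\subsection{Half-plane: a kernel without a representing measure}

Take $S(p,q)=e^{(p-q)^3}/(p-q)$. Then $A(x,y)=B(x,y)$, so $\delta\equiv0$ and $U_2$ has Dirichlet boundary conditions. However,
\[
A(x_1,x_2,x_3)=\frac{2\sinh3\Delta}\Delta,\qquad\Delta=(x_1-x_2)(x_2-x_3)(x_3-x_1),
\]
is not zero. Thus for general Dirac kernels no condition on $U_2$ alone identifies the field.

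\subsection{Infinitely connected domains}

We finish by showing that the fields in Theorem~\ref{thm:A}(3) do occur beyond finite connectivity. We use the following result of~\cite[Section~3]{Bas}; see also~\cite{Fay,Nic}. In a domain bounded by finitely many analytic curves, the centered correlations of a compactified free field with any shift are the determinants $A$ formed from the Cauchy kernel of a line bundle on the Schottky double, and this bundle is invariant under the reflection. The Cauchy kernel is unique, hence symmetric. Trivializing the bundle over the domain therefore gives a Dirac kernel in our sense.

\begin{prop}
Suppose that no component of $\widehat\CC\smallsetminus\Omega$ is a point. Let $d\phi+u$ be a compactified free field in $\Omega$ such that $\|u\|$ has all moments. Then its centered correlations are the $U_m$ of a positive Dirac kernel.
\end{prop}

\begin{proof}
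Every non-empty relatively clopen subset of the complement has positive harmonic measure, so $\gamma\mapsto u_\gamma$ identifies $H_1(\Omega,\ZZ)$ with $\Lambda$. Exhaust $\Omega$ by domains $\Omega_k$ with analytic boundaries whose homology injects into that of $\Omega$. By~\eqref{eq:v} and the discussion following it, the form $u_\gamma^k$ of $\Omega_k$, extended by zero, is the projection of a fixed compactly supported form onto the orthogonal complement of $dH_0^1(\Omega_k)$. So $u_\gamma^k\to u_\gamma$ in $L^2$, with decreasing norms.

Consider in $\Omega_k$ the compactified free field defined by the restriction of $\ell$, and let $S_k$ be its kernel. By dominated convergence the correlations $A_k$ converge, locally uniformly off the diagonals, to the correlations $A$ of the given field. By~\eqref{eq:root}, the products $S_k(p,x)S_k(x,q)S_k(q,p)$ are locally bounded there.

Pass to universal covers and conjugate $S_k$ by $\exp\int r_k$, so that $r_k=0$. By~\eqref{eq:S}, the mean of the above product over a small circle $|x-p|=\eps$ is $A_k(p,q)\,\partial_p\log S_k(p,q)$. A similar formula holds for $\partial_q$. So $d\log S_k$ is locally bounded on the set where $A(p,q)\ne0,\infty$.

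This set is non-empty on each pair of sheets. On different sheets this follows from~\eqref{eq:diag}, since $\EE\|u\|^2<\infty$ while $\int K=\infty$ by Lemma~\ref{lem:K}. It is connected on each pair of covers, being the complement of an analytic set. Moreover $\log|S_k|$ is bounded at one of its points. On different sheets this follows from $|S_k(p,\bar p)|^2=|A_k(p,\bar p)|$. On a single sheet, $\log((p-q)S_k(p,q))$ is holomorphic in $p$ near $q$, vanishes at $p=q$, and has bounded derivative on a small circle around $q$.

Thus $\log|S_k|$ is locally bounded on this set. By Montel's theorem and the maximum principle, a subsequence of $S_k$ converges to a kernel satisfying~\eqref{eq:S}, with constant non-zero multipliers along loops. Removing the multipliers by a gauge gives a Dirac kernel with determinants $A$.
\end{proof}

For instance, remove from $\HH$ the rectangles $[2j,2j+1]\times[1/j,1]$, $j\ge2$, and let $\hm_j$ be their harmonic measures. Integrating over the gaps below the rectangles gives $\|\sum c_j\,d\hm_j\|^2\ge\sum jc_j^2$. So the proposition applies to every $\ell$ for which the numbers $\ell(d\hm_j)$ are bounded.

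\end{document}
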